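\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bT}{\bs{T}}
\newcommand{\bG}{\bs{G}}
\newcommand{\bD}{\bs{D}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bF}{\bs{F}}
\newcommand{\bI}{\bs{I}}
\newcommand{\bS}{\bs{S}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bg}{\bs{g}}
\newcommand{\bb}{\bs{b}}
\newcommand{\be}{\bs{e}}
\newcommand{\btau}{\bs{\tau}}
\newcommand{\bsig}{\bs{\sigma}}
\newcommand{\bGam}{\bs{\Gamma}}
\newcommand{\eps}{\bs{\varepsilon}}
\newcommand{\ep}{\bs{\varepsilon}^{\mathbf{p}}}
\newcommand{\epk}[1]{\bs{\varepsilon}^{\mathbf{p},#1}}
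\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Norton-Hoff-type models with full thermal expansion]{Thermo-visco-elasticity for Norton-Hoff-type models with full thermal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quasi-static evolution of a thermo-visco-elastic body with a monotone, temperature-dependent flow rule of Norton-Hoff type with exponent $p$. Thermal expansion is kept in full: the thermal stress is proportional to the temperature, the adiabatic term in the heat equation is not linearised, and no viscosity or damping is added. We prove that global weak solutions exist for large data. For constant heat conductivity the result covers $1<p<3$ if the body is isotropic, and $1<p\le2$ in general. Every $p>1$ is covered if the conductivity grows fast enough. The balance of momentum and the flow rule hold without defect measures or Young measures, and the heat equation is expressed by entropy and energy inequalities. For constant conductivity and locally Lipschitz flow rules we also prove weak-strong uniqueness.
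\end{abstract}

\maketitle

\section{Introduction}

We study the slow evolution of a heat-conducting body which deforms elastically, creeps, and dilates when heated. Gwiazda, Klawe and \'Swierczewska-Gwiazda \cite{GKS} proved the existence of weak solutions for flow rules of Norton-Hoff type under the assumption that the coefficient of thermal expansion is zero. Our aim is to remove this assumption.

Let $\Omega\subset\mathbb{R}^3$ be a bounded connected open set of class $C^1$ and let $Q=\Omega\times(0,T)$. We write $\cS^3$ for the symmetric $3\times3$ matrices, $\cS^3_d$ for the traceless ones, $\bT^d$ for the traceless part of $\bT$, and $\eps(\bu)$ for the symmetric gradient. The displacement $\bu$, the elastic stress $\bT\in\cS^3$, the visco-elastic strain $\ep\in\cS^3_d$ and the absolute temperature $\theta>0$ satisfy in $Q$
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Div(\bT-\alpha\theta\bI)&=\bs{f},\\
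\bT&=\bD(\eps(\bu)-\ep),\\
\ep_t&=\bG(\theta,\bT^d),\\
\theta_t-\Div(\kappa(\theta)\nabla\theta)+\alpha\theta\Div\bu_t&=\bT^d:\bG(\theta,\bT^d),
\end{aligned}
\right.
\end{equation}
together with the conditions
\begin{equation}\label{data}
\theta(\cdot,0)=\theta_0,\quad \ep(\cdot,0)=\ep_0\ \text{ in }\Omega,\qquad
\bu=\bg,\quad\kappa(\theta)\frac{\partial\theta}{\partial\bs{n}}=g_\theta\ \text{ on }\partial\Omega\times(0,T).
\end{equation}
Here $\alpha\ne0$ is a constant of arbitrary size. The operator $\bD:\cS^3\to\cS^3$ is constant, symmetric and positive definite, and $\bA=\bD^{-1}$. It is called \emph{isotropic} if $\bD\be=2\mu\be+\lambda(\tr\be)\bI$. The conductivity is
\[
\kappa(\theta)=(1+\theta)^\gamma,\qquad\gamma\ge0,
\]
and the case of main interest is $\gamma=0$. The system of \cite{GKS} corresponds to $\alpha=0$ and $\gamma=0$.

\begin{ass}\label{assG}
The function $\bG:(0,\infty)\times\cS^3_d\to\cS^3_d$ is continuous, and there are $p>1$ and $\beta,C>0$ such that for all $\theta>0$ and $\bS,\bS_1,\bS_2\in\cS^3_d$:
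\begin{itemize}
\item[a)] $(\bG(\theta,\bS_1)-\bG(\theta,\bS_2)):(\bS_1-\bS_2)\ge0$;
\item[b)] $|\bG(\theta,\bS)|\le C(1+|\bS|)^{p-1}$;
\item[c)] $\bG(\theta,\bS):\bS\ge\max\{0,\beta|\bS|^p-C\}$.
\end{itemize}
\end{ass}

This is the assumption of \cite{GKS}, except that $p<2$ and an elastic range are allowed. It includes the Norton-Hoff law $c(\theta)|\bS|^{p-2}\bS$ with continuous $c$ lying between two positive constants, the Mr\'oz law ($p=2$), and the overstress law of \cite{Ow}.

\begin{ass}\label{assD}
The data satisfy $\ep_0\in L^2(\Omega,\cS^3_d)$, $0<\theta_0\in L^2(\Omega)$, $\ln\theta_0\in L^1(\Omega)$, $0\le g_\theta\in L^2(\partial\Omega\times(0,T))$ and $\bg\in W^{1,1}(0,T,W^{1,2}(\Omega,\mathbb{R}^3))$. Moreover,
\[
\bs{f}=-\Div\bF\qquad\text{with}\qquad\bF\in W^{1,1}(0,T,L^2(\Omega,\cS^3))\cap L^\infty(Q,\cS^3).
\]
\end{ass}

The earlier existence results known to us avoid the term $\alpha\theta\Div\bu_t$, control it by an additional viscosity, or relax the constitutive equations.
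\begin{itemize}
\item In \cite{GKS}, and in its extension to Orlicz growth by Klawe \cite{Kl}, one has $\alpha=0$. Gwiazda, Klawe and Owczarek \cite{GKO} treat a linearised, homogeneous thermal expansion.
\item Che{\l}mi\'nski and Owczarek \cite{CO} and Owczarek \cite{Ow} add the damping term $\Div\bD\eps(\bu_t)$ to the balance of momentum and require a sublinear thermal stress. In \cite{Ow} it grows at most like $\theta^a$ with $a<5/6$.
\item Bartels and Roub\'i\v{c}ek \cite{BR}, Rossi \cite{Ro} and, without plastic flow, Winkler \cite{Wi} work with Kelvin-Voigt materials.
\item Cie\'slak, Owczarek and Wielgos \cite{COW}, building on the work of Cie\'slak, Muha and Trifunovi\'c \cite{CMT} on thermoelasticity, treat the full coupling without viscosity. They keep the inertial term and assume that $\bG$ grows at most linearly. In their solutions the temperature in the balance of momentum is a measure, and the flow rule holds only after averaging against a Young measure. Owczarek \cite{Ow2} constructs relaxed states for the dynamic Prandtl-Reuss model.
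\end{itemize}
The paper \cite{COW} is the closest to ours, although its dynamic problem is different from \eqref{sys}. As in \cite{CMT,COW,Ro}, we follow Feireisl and Novotn\'y \cite{FN} and replace the heat equation by the balances of entropy and of total energy.

Two observations drive the proof. First, the equilibrium equation expresses $\alpha\nabla\theta$ through $\Div\bT$, so the energy bounds $\theta$ in $L^\infty(0,T,L^2(\Omega))$. This excludes a singular part of the temperature. Second, the flow rule can be identified although we only control $\bT^d:\bG/\theta$, and not the dissipation $\bT^d:\bG$ which the Minty-Browder argument of \cite{GKS} needs. We freeze a material point $x$ and study the oscillations of the stress history at $x$. In an isotropic body $\theta(x,\cdot)$ turns out to be integrable with every finite power for almost every $x$, so the weight $1/\theta$ costs an arbitrarily small amount of integrability in time. We recover this loss by the truncation method of Lewis \cite{Le}.

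To state the results, put
\[
\bsig=\bT-\alpha\theta\bI,\qquad\ell=\ln\theta,\qquad s=\ell+\alpha\Div\bu,\qquad
\mathcal{E}=\int_\Omega\Big(\theta+\tfrac12\bA\bT:\bT-\bA\bF:\bT\Big).
\]
The first two equations of \eqref{sys} at $t=0$ determine $\bu_0\in W^{1,2}$ and $\bT_0\in L^2$ from the data, and hence the initial values $s_0$ and $\mathcal{E}_0$.

\begin{defi}\label{def}
A weak solution of \eqref{sys}--\eqref{data} is a quadruple $(\bu,\bT,\ep,\theta)$ such that, for some $q>1$,
\begin{gather*}
\bu-\bg\in L^\infty(0,T,W^{1,q}_0),\qquad\bT\in L^\infty(0,T,L^2),\qquad\ep\in W^{1,q}(0,T,L^q),\\
0<\theta\in L^\infty(0,T,L^2),\qquad\ell\in L^\infty(0,T,L^1)\cap L^2(0,T,W^{1,2}),
\end{gather*}
and the following conditions hold, with $\bG=\bG(\theta,\bT^d)$ and all integrals finite.
\begin{itemize}
\item[i)] The first equation of \eqref{sys} holds in the sense of distributions, the second and the third hold a.e. in $Q$, and $\ep(0)=\ep_0$.
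\item[ii)] For every $0\le\phi\in C^1(\overline{Q})$ and a.a. $t$,
\begin{equation}\label{entropy}
\begin{split}
\int_\Omega s(t)\phi(t)-\int_\Omega s_0\phi(0)\ge{}&\int_0^t\!\!\int_\Omega\big(s\phi_t-\kappa(\theta)\nabla\ell\cdot\nabla\phi\big)\\
&+\int_0^t\!\!\int_\Omega\Big(\kappa(\theta)|\nabla\ell|^2+\frac{\bT^d:\bG}{\theta}\Big)\phi+\int_0^t\!\!\int_{\partial\Omega}g_\theta e^{-\ell}\phi .
\end{split}
\end{equation}
\item[iii)] For a.a. $t$,
\begin{equation}\label{energy}
\mathcal{E}(t)\le\mathcal{E}_0+\int_0^t\!\!\int_\Omega\big(\bF:\bG-\bA\bF_t:\bT+(\bsig-\bF):\eps(\bg_t)\big)+\int_0^t\!\!\int_{\partial\Omega}g_\theta .
\end{equation}
\end{itemize}
\end{defi}

\begin{theorem}\label{main}
Let $\alpha\neq0$, let Assumptions \ref{assG} and \ref{assD} hold, and put $m=\max\{2,\gamma+\frac43\}$. Suppose that
\begin{itemize}
\item[(A)] $1<p\le m$, or
\item[(B)] $\bD$ is isotropic and $1<p<m+1$.
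\end{itemize}
Then \eqref{sys}--\eqref{data} has a weak solution. In particular, for $\kappa\equiv1$ a weak solution exists for all $1<p<3$ if $\bD$ is isotropic, and for all $1<p\le2$ if $\bD$ is arbitrary.
\end{theorem}

By a \emph{regular solution} we mean one with $\bu\in C^1([0,T],C^1(\overline\Omega))$, $\bT\in C^1([0,T],C(\overline\Omega))$ and $0<\theta\in C^1(\overline{Q})$ which satisfies \eqref{sys}--\eqref{data}. The first and the last equation, with the flux condition, are understood in the usual weak sense in $x$.

\begin{theorem}\label{wsu}
Let $\alpha\ne0$, $\kappa\equiv1$ and $1<p\le3$. Let Assumptions \ref{assG} and \ref{assD} hold, and let $\bG$ be locally Lipschitz. If \eqref{sys}--\eqref{data} has a regular solution, then every weak solution coincides with it.
\end{theorem}

\begin{remark}
For $\kappa\equiv1$ we do not settle the case $p\ge3$, nor the case $2<p<3$ with anisotropic $\bD$. The energy and entropy estimates bound $\ep_t$ in $L^{p'm/(m+1)}(Q)$, and (B) is exactly the range in which this exponent exceeds one. We do not prove that \eqref{entropy} and \eqref{energy} are equalities, whereas for $\alpha=0$ the heat equation is obtained in \cite{GKS} in the sense of distributions. Our hypotheses on the data also differ from those of \cite{GKS}. In particular we need $\theta_0\in L^2(\Omega)$, which by \eqref{necas2} below is necessary for finite initial energy when $\alpha\ne0$.
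\end{remark}

Section \ref{sec2} describes the structure of the model. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{wsu} in Section \ref{sec4}. The appendices contain two general tools used to identify the flow rule.

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $r'=r/(r-1)$. We omit the measures in integrals and, when they are clear, the domains and ranges of function spaces. The positive constants $c,C$ may change from line to line.

\section{The physical model and its structure}\label{sec2}

\subsection{Origin of the model}
System \eqref{sys} corresponds to the free energy
\[
\tfrac12\bD(\eps(\bu)-\ep):(\eps(\bu)-\ep)-\alpha(\theta-\theta_R)\Div\bu+\theta-\theta\ln\theta ,
\]
whose entropy is $s$. The reference temperature $\theta_R$ adds a constant to the stress and therefore does not appear in \eqref{sys}. The full model in \cite[Section 2.1]{GKS} has $\alpha(\theta-\theta_R)\Div\bu_t$ in the heat equation. Without inertia and heat sources, and for $\theta_0>\theta_R$, it becomes \eqref{sys} when $\theta-\theta_R$ is taken as the unknown.

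\subsection{Entropy and energy}
The last equation of \eqref{sys} reads $\theta s_t-\Div(\kappa(\theta)\nabla\theta)=\bT^d:\bG$. For a smooth solution, testing it with $\phi/\theta$ gives equality in \eqref{entropy}. Testing it with $1$ and adding the balance of momentum tested with $\bu_t-\bg_t$ gives equality in \eqref{energy}.

Conversely, consider a smooth weak solution which attains the initial data. Then \eqref{entropy} says that the residuals of the heat equation and of the flux condition are nonnegative, and \eqref{energy} says that the sum of their integrals is nonpositive. Hence both residuals vanish.

\subsection{Elimination of the displacement}
We use two known facts.

First, for $1<r<\infty$ and $\be\in L^r(\Omega,\cS^3)$, the equation $\Div\bD\eps(\bv)=\Div\bD\be$ has a unique solution $\bv=:\cW\be$ in $W^{1,r}_0(\Omega)$, and $\|\cW\be\|_{W^{1,r}}\le C_r\|\be\|_r$. This is the $W^{1,r}$ theory of elliptic systems in $C^1$ domains, see e.g.\ \cite{BW}. (Adding a small multiple of the null Lagrangian $(\Div\bv)^2-\nabla\bv:\nabla\bv^T$ makes the quadratic form positive on all gradients.)

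Second, if $\bar\theta$ denotes the mean of $\theta$, the Ne\v{c}as inequality \cite{Ne} states that
\begin{equation}\label{necas}
\|\theta-\bar\theta\|_2\le C\|\nabla\theta\|_{W^{-1,2}}.
\end{equation}

Define the operators
\[
\cR\be=\bD(\be-\eps(\cW\be)),\qquad\cL\theta=\alpha\bD\eps(\cW(\theta\bA\bI)),\qquad\cK\theta=\alpha^2\Div\cW(\theta\bA\bI).
\]
They are bounded on every $L^r(\Omega)$, $1<r<\infty$. Since $\Div\cR\be=0$, we have
\begin{equation}\label{Rprop}
\int_\Omega\cR\be:\be'=\int_\Omega\bA\cR\be:\cR\be'\quad(\be\in L^r,\ \be'\in L^{r'}),\qquad\cR(\bA\btau)=\btau\quad\text{if }\Div\btau=0.
\end{equation}
In particular $\cR$ is symmetric. The field $\bv=\cW(\theta\bA\bI)$ solves $\Div\bD\eps(\bv)=\nabla\theta$, so \eqref{necas} gives
\begin{equation}\label{Kpos}
\int_\Omega\theta\,\cK\theta=\alpha^2\int_\Omega\bD\eps(\bv):\eps(\bv)\ge c\|\theta-\bar\theta\|_2^2 .
\end{equation}
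Put $\bb=\eps(\bg)-\bA\bF\in W^{1,1}(0,T,L^2)$. The first two equations of \eqref{sys}, with the Dirichlet condition, are equivalent to
\begin{equation}\label{rep}
\bu=\bg+\cW(\ep-\bb+\alpha\theta\bA\bI),\qquad\bT=\bF+\cR(\bb-\ep)+\cL\theta .
\end{equation}
Because $\ep$ is traceless, they imply
\begin{equation}\label{srep}
s=\ell+\alpha\tr(\bA\bT)=\ell+\cK\theta+\alpha\Div\big(\bg+\cW(\ep-\bb)\big).
\end{equation}
Finally, $\alpha\nabla\theta=\Div(\bT-\bF)$ and \eqref{necas} yield
\begin{equation}\label{necas2}
\|\theta\|_2\le C\big(\|\theta\|_1+\|\bT-\bF\|_2\big).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Approximate solutions}
We discretise time. Let $h=T/n\le1$, $t_k=kh$ and $\delta a^k=a^k-a^{k-1}$. We denote by $\bg^k,\bF^k,\bb^k$ the values at $t_k$, and by $g^k_\theta$ the mean of $g_\theta$ over $(t_{k-1},t_k)$.

Start with $\epk{0}=\ep_0$ and $\theta^0=\theta_0+h$. At each step $\bu^k,\bT^k,\bsig^k,\ell^k,s^k$ are determined by $(\epk{k},\theta^k)$ through \eqref{rep} and \eqref{srep}. Note that $\bu^0=\bu_0$ and $\bT^0=\bT_0$. For $k\ge1$ put
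\[
\bG^k=\frac{\bG(\theta^{k-1},(\bT^{k-1})^d)}{1+h^{1/4}|\bG(\theta^{k-1},(\bT^{k-1})^d)|},\qquad
\epk{k}=\epk{k-1}+h\bG^k,\qquad\Pi^k=\bT^{k-1}:\bG^k+h .
\]
Assumption \ref{assG} implies $|\bG(\theta,\bS)|^{p'}\le C(1+\bG(\theta,\bS):\bS)$, and therefore
\begin{equation}\label{Gk}
|\bG^k|\le h^{-1/4},\qquad\Pi^k\ge h,\qquad|\bG^k|^{p'}\le C(1+\bT^{k-1}:\bG^k).
\end{equation}
The new temperature is a weak solution of
\begin{equation}\label{step}
\theta^k\,\delta s^k-h\Div(\kappa(\theta^k)\nabla\theta^k)=h\Pi^k\ \text{ in }\Omega,\qquad\kappa(\theta^k)\frac{\partial\theta^k}{\partial\bs{n}}=g^k_\theta\ \text{ on }\partial\Omega.
\end{equation}

\begin{lemma}
For $k=1,\dots,n$, problem \eqref{step} has a solution $\theta^k>0$ with $(1+\theta^k)^{1+\gamma}\in W^{1,2}(\Omega)$ and $\ell^k\in W^{1,2}(\Omega)$. The flux $\bs{J}^k=\kappa(\theta^k)\nabla\ell^k$ belongs to $L^2(\Omega)$, and for all $\phi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$
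\begin{equation}\label{dent}
\int_\Omega\delta s^k\phi+h\int_\Omega\bs{J}^k\cdot\nabla\phi
=h\int_\Omega\Big(\kappa(\theta^k)|\nabla\ell^k|^2+\frac{\Pi^k}{\theta^k}\Big)\phi+h\int_{\partial\Omega}g^k_\theta e^{-\ell^k}\phi .
\end{equation}
\end{lemma}

\begin{proof}
By induction, $\epk{k}$, $\Pi^k$ and $s^{k-1}$ belong to $L^2(\Omega)$. Hence $\delta s^k=\ln\theta^k+\cK\theta^k+V$ with a known function $V\in L^2(\Omega)$. For $z\in L^4(\Omega)$ define $\theta=\theta(z)\in[0,z_+]$ by $\int_0^{\theta}\kappa=z_+$. Let $\Psi(z)\in W^{1,2}(\Omega)$ solve
\[
\Psi-h\Delta\Psi=z_++h\Pi^k-\theta(\ln\theta+\cK\theta+V),\qquad\frac{\partial\Psi}{\partial\bs{n}}=g_\theta^k ,
\]
where $0\ln0=0$. The right-hand side is a continuous map from $L^4$ to $L^{4/3}$, bounded on bounded sets. So $\Psi$ is continuous and compact on $L^4(\Omega)$.

Suppose that $z=a\Psi(z)$ with $0<a\le1$. The constants in this paragraph do not depend on $a$. Testing with $\min\{z,0\}$ gives $z\ge0$. Testing with $1$ and dividing by $a$ gives
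\[
\int_\Omega\theta(\ln\theta+\cK\theta+V)\le C .
\]
By \eqref{Kpos} and Jensen's inequality $\int_\Omega\theta\ln\theta\ge|\Omega|\bar\theta\ln\bar\theta$, we get $\|\theta\|_2\le C$. Thus $z\le C$ on a set of measure $|\Omega|/2$, and $\|z\|_{W^{1,2}}\le C(1+\|\nabla z\|_2)$. Testing with $z$ and using $\|\theta\|_3\le\|\theta\|_2^{1/2}\|z\|_6^{1/2}$, we find
\[
h\|\nabla z\|_2^2\le C\|z\|_{W^{1,2}}+\|\cK\theta+V\|_2\|\theta\|_3\|z\|_6\le C\big(1+\|z\|_{W^{1,2}}^{3/2}\big).
\]
Hence $\|z\|_{W^{1,2}}\le C$. Schaefer's theorem gives a fixed point $z$ of $\Psi$, and $\theta^k=\theta(z)\ge0$ solves \eqref{step}.

Now test \eqref{step} with $\phi/(\theta^k+\epsilon)$. The choice $\phi=1$ bounds
\[
\int_\Omega\Big(\frac{\kappa(\theta^k)|\nabla\theta^k|^2}{(\theta^k+\epsilon)^2}+\frac{\Pi^k}{\theta^k+\epsilon}\Big)+\int_{\partial\Omega}\frac{g^k_\theta}{\theta^k+\epsilon}
\]
uniformly in $\epsilon$. Since $\Pi^k\ge h$, it follows that $1/\theta^k\in L^1(\Omega)$ and $\ell^k\in W^{1,2}(\Omega)$. Also $|\bs{J}^k|\le|\nabla z|+2^\gamma|\nabla\ell^k|$. For general $\phi$, dominated convergence as $\epsilon\to0$ gives \eqref{dent}.
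\end{proof}

For a discrete quantity $a^k$ we set $a_n(t)=a^k$ and $a_n^-(t)=a^{k-1}$ for $t\in(t_{k-1},t_k]$. The only exception is $\ep_n(t)=\ep_0+\int_0^t\bG_n$, which differs from both piecewise constant interpolants by at most $h^{3/4}$.

\subsection{Uniform estimates}
From now on $n$ is large and the constants do not depend on $n$. In both cases of the theorem $p<m+1$, so $q_0=p'm/(m+1)>1$. We fix $1<q<\min\{q_0,2\}$.

\begin{lemma}\label{bounds}
We have
\begin{gather}
\max_{0\le k\le n}\big(\|\bT^k\|_2+\|\theta^k\|_2+\|\ell^k\|_1\big)+\|\theta_n\|_{L^m(Q)}+\|\bG_n\|_{L^{q_0}(Q)}\le C,\label{b1}\\
\mathcal{D}:=\int_Q\Big(\kappa(\theta_n)|\nabla\ell_n|^2+\frac{\Pi_n}{\theta_n}\Big)+\int_0^T\!\!\int_{\partial\Omega}g_{\theta,n}e^{-\ell_n}\le C.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Test the equilibrium equation at step $k$ with $\delta\bu^k-\delta\bg^k$, use $\eps(\delta\bu^k)=\bA\delta\bT^k+h\bG^k$, and add \eqref{step} tested with $1$. The terms $\alpha\theta^k\Div\delta\bu^k$ cancel. Moreover,
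\[
\theta^k\delta\ell^k\ge\delta\theta^k,\qquad\tfrac12\bA\delta\bT^k:\delta\bT^k+h\,\delta\bT^k:\bG^k\ge-Ch^{3/2}.
\]
We obtain the discrete energy inequality
\begin{equation}\label{den}
\delta\mathcal{E}^k\le\int_\Omega\big(h\bF^k:\bG^k-\bA\delta\bF^k:\bT^{k-1}+(\bsig^k-\bF^k):\eps(\delta\bg^k)\big)+h\int_{\partial\Omega}g^k_\theta+Ch^{3/2}.
\end{equation}
Let $M^k=1+\|\theta^k\|_1+\|\bT^k\|_2^2$ and $M=\max_kM^k$. By \eqref{necas2}, $\|\theta^k\|_2\le CM^k$. Summing \eqref{den} gives
\[
M^k\le C\big(M^{1/2}+\|\bG_n\|_{L^1(Q)}\big)+C\sum_{j=1}^k\|\delta\bg^j\|_{W^{1,2}}M^j.
\]
The numbers $\|\delta\bg^j\|_{W^{1,2}}$ have bounded sum, and their maximum tends to zero with $h$. The discrete Gronwall lemma therefore yields
\begin{equation}\label{M}
M\le C\big(1+\|\bG_n\|_{L^1(Q)}\big).
\end{equation}

Next we sum \eqref{dent} with $\phi=1$. The integrals $\int_\Omega\Div\bu^k=\int_\Omega\Div\bg^k$ are bounded, and $\ell^0\ge\ln\theta_0$. With Jensen's inequality we get
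\[
\int_\Omega\ell^k\ge-C,\qquad\mathcal{D}\le C(1+\ln M).
\]

We claim that $\|1+\theta_n\|_{L^m(Q)}\le CM$. This is already known if $m=2$. Otherwise put $y=(1+\theta_n)^{\gamma/2}$. Then $|\nabla y|^2\le C\kappa(\theta_n)|\nabla\ell_n|^2$, and at each time $y^2\le CM^\gamma$ on a set of measure $|\Omega|/2$. By the H\"older and Sobolev inequalities,
\[
\int_Q(1+\theta_n)^{m}\le\int_0^T\|y\|_6^2\,\|1+\theta_n\|_2^{4/3}\le C(M^\gamma+\mathcal{D})M^{4/3}\le CM^m .
\]

Finally, \eqref{Gk} and H\"older's inequality give
\[
\|\bG_n\|_{L^{q_0}(Q)}^{p'}\le\|1+\theta_n\|_{L^m(Q)}\int_Q\frac{|\bG_n|^{p'}}{1+\theta_n}\le CM(1+\ln M).
\]
Since $p'>1$, inserting this into \eqref{M} gives $M\le C$. All the bounds follow.
\end{proof}

\begin{lemma}\label{diss}
If $p\le m$, then $\int_Q\bT_n^-:\bG_n\le C$.
\end{lemma}

\begin{proof}
The fields $\bS^k=\cR(\bb^k-\epk{k})=\bT^k-\bF^k-\cL\theta^k$ are bounded in $L^2(\Omega)$. We have $\delta\bS^k=\cR(\delta\bb^k-h\bG^k)$, so $\sum_k\|\delta\bS^k\|_2^2\le C$ by \eqref{Gk}. By \eqref{Rprop},
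\[
\tfrac12\,\delta\!\int_\Omega\bA\bS^k:\bS^k=\int_\Omega\bS^{k-1}:(\delta\bb^k-h\bG^k)+\tfrac12\int_\Omega\bA\delta\bS^k:\delta\bS^k .
\]
Summation gives $\int_Q\bS_n^-:\bG_n\le C$. The difference $\bT_n^--\bS_n^-=\bF_n^-+\cL\theta_n^-$ is bounded in $L^p(\Omega\times(h,T))$ by \eqref{b1}. Its product with $\bG_n$ contributes at most $Ch^{3/4}$ on $\Omega\times(0,h)$. Hence $\int_Q\bT_n^-:\bG_n\le C+C\|\bG_n\|_{L^{p'}(Q)}$, and the last inequality in \eqref{Gk} finishes the proof.
\end{proof}

\subsection{Limit passage in the temperature}
Put $w^k=\ell^k+\cK\theta^k$. These functions are bounded in $L^1(\Omega)$. By \eqref{srep}, \eqref{dent} and Lemma \ref{bounds},
\begin{equation}\label{weq}
\int_\Omega\delta w^k\phi+h\int_\Omega\bs{J}^k\cdot\nabla\phi=h\int_\Omega\varrho^k\phi+h\int_{\partial\Omega}g_\theta^ke^{-\ell^k}\phi,\qquad h\sum_{k=1}^n\|\varrho^k\|_1\le C,
\end{equation}
for all $\phi\in W^{1,2}\cap L^\infty$. Here
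\[
\varrho^k=\kappa(\theta^k)|\nabla\ell^k|^2+\frac{\Pi^k}{\theta^k}-\frac{\alpha}{h}\Div\big(\delta\bg^k+\cW(h\bG^k-\delta\bb^k)\big).
\]
Since $\gamma<m$, we also have
\begin{equation}\label{N}
h\sum_{k=1}^n\|N^k\|_2^2\le C,\qquad\text{where }N^k=\kappa(\theta^k)^{1/2}(1+|\nabla\ell^k|),
\end{equation}
and $|\bs{J}^k|\le(N^k)^2$. Subsequences will not be relabelled.

\begin{lemma}\label{comp}
Along a subsequence, $\ell_n\to\ell$ in $L^2(Q)$, and both $\theta_n$ and $\theta_n^-$ converge to $\theta=e^\ell$ in $L^q(Q)$ and a.e.
\end{lemma}

\begin{proof}
Let $Y=(W^{3,2}(\Omega))^*$, in which $L^1(\Omega)$ is compactly embedded. By \eqref{b2}, \eqref{weq} and \eqref{N}, $\sum_k\|\delta w^k\|_Y\le C$. Helly's theorem gives a subsequence for which $w_n(t)$ converges in $Y$ for every $t$.

The set $\mathcal{C}_R=\{\ell:\|\ell\|_{W^{1,2}}\le R,\ \|e^\ell\|_2\le R\}$ is compact in $L^2(\Omega)$. The map $\ell\mapsto\ell+\cK e^\ell$ is continuous from $\mathcal{C}_R$ to $Y$, because convergence in $\mathcal{C}_R$ implies weak $L^2$ convergence of the exponentials. It is also injective. Indeed, if $\ell$ and $\ell'$ have the same image, then multiplication by $e^\ell-e^{\ell'}$ and \eqref{Kpos} give $\int_\Omega(\ell-\ell')(e^\ell-e^{\ell'})\le0$. Hence the inverse map is uniformly continuous.

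For large $R$, we have $\ell_n(t)\in\mathcal{C}_R$ outside a set of times of measure at most $CR^{-2}$. It follows that the functions $\ell_n:(0,T)\to L^2(\Omega)$ form a Cauchy sequence in measure. They are bounded in $L^\infty(0,T,L^1)\cap L^2(0,T,W^{1,2})\subset L^{8/3}(Q)$, so they converge in $L^2(Q)$. The remaining claims follow from \eqref{b1} and the continuity of translations.
\end{proof}

We may assume that $\bG_n\rightharpoonup\bs{\chi}$ in $L^q(Q)$. Put $\ep(t)=\ep_0+\int_0^t\bs{\chi}$ and define $\bu,\bT$ by \eqref{rep}. The fields
\[
\be_n=\ep_n-\ep,\qquad\btau_n=-\cR\be_n
\]
are bounded in $W^{1,q}(0,T,L^q(\Omega))$ and vanish at $t=0$. At every time they tend to zero weakly in $L^q(\Omega)$. By \eqref{rep} and Lemma \ref{comp},
\begin{equation}\label{osc}
\bT_n-\bT-\btau_n\to0,\qquad\bT_n^--\bT-\btau_n\to0\qquad\text{in }L^q(Q).
\end{equation}
In particular $\bT_n$ and $\bT_n^-$ converge to $\bT$ weakly-$*$ in $L^\infty(0,T,L^2)$, and the limit belongs to the spaces listed in Definition \ref{def}.

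\subsection{Time integrability at a material point}
The next lemma is the only place where isotropy is used. Its proof estimates time translations in the manner of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{fibre}
Let $\bD$ be isotropic. Then, for a.a. $x\in\Omega$, the functions $\theta(x,\cdot)$ and $\bT(x,\cdot)$ belong to $L^r(0,T)$ for every $r<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: local form of $\cK$.} Taking the divergence of $\Div\bD\eps(\bv)=\nabla\theta$ shows that $(\lambda+2\mu)\Div\bv-\theta$ is harmonic. Hence
\[
w^k=\ell^k+\frac{\alpha^2}{\lambda+2\mu}\theta^k+\eta^k,
\]
where the functions $\eta^k$ are harmonic and bounded in $L^2(\Omega)$. Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. On its support $|\eta^k|+|\nabla\eta^k|\le C$, and so, for $k\ge1$,
\begin{equation}\label{compar}
c(1+\theta^k)\le1+(w^k)_+\le C(1+\theta^k),\qquad|\nabla w^k|\le C(1+\theta^k)(1+|\nabla\ell^k|).
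\end{equation}

\emph{Step 2: time translations.} Let $L\ge1$. The constants below do not depend on $L$. Choose a concave nondecreasing $B\in C^2(\mathbb{R})$ with $B(w)=w$ for $w\le2L$, $B'(w)=0$ for $w\ge4L$, and $|B''|\le C/L$. Put $y^k=\min\{1,(w^k/L-1)_+\}$. On the support of $\zeta$, \eqref{compar} gives
\begin{equation}\label{pw}
\begin{gathered}
|B'(w^k)\bs{J}^k|\le CL^{\gamma/2}N^k,\qquad|B''(w^k)\bs{J}^k\cdot\nabla w^k|\le C(N^k)^2,\\
y^k+|\nabla y^k|\le CL^{-\gamma/2}N^k.
\end{gathered}
\end{equation}
By concavity, $R^i=\delta B(w^i)-B'(w^i)\delta w^i\ge0$. Let $\psi\in W^{1,2}(\Omega)$ with $|\psi|\le\zeta$, and test \eqref{weq} at step $i$ with $B'(w^i)\psi$. We get
\begin{equation}\label{ren}
\Big|\int_\Omega\big(\delta B(w^i)-R^i\big)\psi+h\int_\Omega B'(w^i)\bs{J}^i\cdot\nabla\psi\Big|\le Ch\big(\|\varrho^i\|_1+\|N^i\|_2^2\big).
\end{equation}
Since $|B(w)|\le|w|$ and $0\le B'\le1$, the choice $\psi=\zeta$ shows that $\sum_i\int_\Omega R^i\zeta\le C$.

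Now take $\psi=\zeta(y^{k+j}-y^k)$ and sum \eqref{ren} over $i=k+1,\dots,k+j$. We have
\[
\big(B(w^{k+j})-B(w^k)\big)(y^{k+j}-y^k)\ge L|y^{k+j}-y^k|^2.
\]
Together with \eqref{pw} this gives
\[
L\int_\Omega\zeta|y^{k+j}-y^k|^2\le\sum_{i=k+1}^{k+j}\Big(\int_\Omega R^i\zeta+Ch\big(\|\varrho^i\|_1+\|N^i\|_2^2+\|N^k\|_2^2+\|N^{k+j}\|_2^2\big)\Big).
\]
After multiplication by $h$ and summation over $k=1,\dots,n-j$, the right-hand side is at most $Cjh$. By Lemma \ref{comp}, $w_n\to w=\ell+\cK\theta$ in $L^1(Q)$. Therefore $y_L=\min\{1,(w/L-1)_+\}$ satisfies
\begin{equation}\label{transl}
\int_0^{T-\xi}\!\!\int_\Omega\zeta\,|y_L(t+\xi)-y_L(t)|^2\le\frac{C\xi}{L},\qquad0<\xi<T.
\end{equation}

\emph{Step 3: the temperature.} Let $\omega_L(x)=|\{t:w(x,t)\ge2L\}|$. Since $w\in L^2(Q)$, both $\int_\Omega\omega_L$ and $\int_Qy_L^2$ are at most $CL^{-2}$. For $0<\epsilon<1$, multiply \eqref{transl} by $\xi^{\epsilon-2}$ and integrate in $\xi$. The embedding $W^{(1-\epsilon)/2,2}(0,T)\subset L^{2/\epsilon}(0,T)$ gives
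\[
\int_\Omega\zeta\,\omega_L^{\epsilon}\le C_\epsilon\int_\Omega\zeta\,\|y_L(x,\cdot)\|^2_{W^{(1-\epsilon)/2,2}(0,T)}\le\frac{C_\epsilon}{L}.
\]
Given $r>1$, take $\epsilon=1/(2r)$ and interpolate with the bound on $\int_\Omega\omega_L$. H\"older's inequality yields
\[
\int_\Omega\zeta\,\omega_L^{1/r}\le C_rL^{-1-1/(2r-1)}.
\]
By \eqref{compar}, on the support of $\zeta$ we have $\|\theta(x,\cdot)\|_{L^r(0,T)}\le C+C\sum_{i\ge0}2^i\omega_{2^i}(x)^{1/r}$. Consequently
\begin{equation}\label{mixed}
\zeta\theta\in L^1(\mathbb{R}^3,L^r(0,T))\qquad\text{for all }r<\infty .
\end{equation}

\emph{Step 4: the stress.} In \eqref{rep}, the term $\bF+\cR(\bb-\ep)$ belongs to $W^{1,1}(0,T,L^q)$, so it is bounded in time for a.a. $x$. The other term is $\cL\theta=\alpha\bD\eps(\bv)$ with $\bv=\cW(\theta\bA\bI)$. Let
\[
\bv_0=(\lambda+2\mu)^{-1}\nabla\Delta^{-1}(\zeta\theta),
\]
where $\Delta^{-1}$ is the Newtonian potential. Then $\bv-\bv_0\in L^\infty(0,T,W^{1,2}(\Omega))$ solves the homogeneous Lam\'e system in the interior of $\{\zeta=1\}$. Its gradient is therefore locally bounded there, uniformly in time.

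The entries of $\nabla\bv_0$ are multiples of second-order Riesz transforms of $\zeta\theta$. By the vector-valued Calder\'on-Zygmund theorem \cite{BCP}, these transforms map $L^1(\mathbb{R}^3,L^r(0,T))$ into weak-$L^1(\mathbb{R}^3,L^r(0,T))$ for $1<r<\infty$. By \eqref{mixed}, $\nabla\bv_0(x,\cdot)\in L^r(0,T)$ for a.a. $x$. Countably many choices of $\zeta$ and $r$ complete the proof.
\end{proof}

\subsection{Limit passage in the flow rule}
We recall the fundamental theorem on Young measures with values in a Polish space $X$, see \cite{Ba}. Every tight sequence of measurable maps $Z_n:\Omega\to X$ has a subsequence which generates a measurable family $(\nu_x)$ of probability measures on $X$. This means that
\[
\int_\Omega\psi(x,Z_n(x))\to\int_\Omega\int_X\psi(x,\cdot)\,d\nu_x
\]
for every Carath\'eodory function $\psi$ such that $\psi(\cdot,Z_n)$ is uniformly integrable. For any Carath\'eodory function $\psi\ge0$, the right-hand side is at most the lower limit of the left-hand side. We write $\E$ for integration with respect to $\nu_x$.

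\begin{lemma}\label{flow}
Along a subsequence, $\bT_n$ and $\bT_n^-$ converge to $\bT$ in $L^q(Q)$, and $\bs{\chi}=\bG(\theta,\bT^d)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Young measure on histories.} Let $X=C([0,T],\cS^3\times\cS^3)$ and $Z_n(x)=(\be_n(x,\cdot),\btau_n(x,\cdot))$. This sequence is bounded in $L^q(\Omega,W^{1,q}(0,T))$, and $W^{1,q}(0,T)$ embeds compactly into $X$. So it is tight, and we may assume that it generates $(\nu_x)$. Denote the generic element of $X$ by $(\be,\btau)$. Then $\btau(0)=0$ almost surely, and $\E\btau(t)=0$ for a.a. $(x,t)$. Put
\[
\widehat\bG=\bG\big(\theta(x,t),\bT^d(x,t)+\btau^d(t)\big).
\]
By Lemma \ref{comp}, \eqref{osc} and the continuity of $\bG$,
\begin{equation}\label{meas}
\bG_n-\bG(\theta,\bT^d+\btau_n^d)\to0\quad\text{in measure on }Q.
\end{equation}
Hence $(\theta_n,\bT_n^-,\bG_n)$ generates on $Q$ the Young measure given by the law of $(\theta,\bT+\btau(t),\widehat\bG)$. Lower semicontinuity, Lemma \ref{bounds} and Assumption \ref{assG}c) give
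\begin{equation}\label{mom}
\int_Q\E\Big(|\bT+\btau|^2+|\widehat\bG|^q+\frac{|\bT^d+\btau^d|^p}{1+\theta}\Big)<\infty .
\end{equation}
In the same way, Lemma \ref{diss} gives
\begin{equation}\label{mom2}
\int_Q\E|\bT^d+\btau^d|^p<\infty\qquad\text{if }p\le m.
\end{equation}

Let $\mathcal{T}_K$ be the projection onto the ball of radius $K$. Consider the bounded Carath\'eodory function
\[
\psi_K(x,\be,\btau)=\min\Big\{1,\ \sup_t\Big|\be(t)-\int_0^t(\mathcal{T}_K\widehat\bG-\bs{\chi})\Big|\Big\}.
\]
By \eqref{meas}, $\int_\Omega\E\psi_K\le\limsup_n\|\bG_n-\mathcal{T}_K\bG_n\|_{L^1(Q)}\le CK^{1-q}$. Let $K\to\infty$ and use \eqref{mom}. For a.a. $x$ we obtain, $\nu_x$-almost surely,
\begin{equation}\label{ode}
\be(t)=\int_0^t(\widehat\bG-\bs{\chi})\qquad\text{for all }t.
\end{equation}

\emph{Step 2: integrability at a fixed point.} Let $P=\max\{p,2\}$. Since $\Div\btau_n(t)=0$, the function $\frac13\tr\btau_n(t)-\mathcal{N}\btau^d_n(t)$ is harmonic, where $\mathcal{N}$ is the operator of Lemma \ref{A2}. It tends to zero weakly, and hence locally uniformly. Lemma \ref{A1}(i) applied to $\mathcal{N}$ gives
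\begin{equation}\label{dev}
\E|\btau(t)|^P\le C\,\E|\btau^d(t)|^P\qquad\text{for a.a. }(x,t).
\end{equation}
For fixed $x$ define $H_0(t)=1+|\bT^d(x,t)|$ and $H(t)=H_0(t)+\|\btau(t)\|_{L^P(\nu_x)}$. We claim that for a.a. $x$
\begin{equation}\label{H}
H_0\in L^P(0,T),\qquad H\in L^r(0,T)\ \text{ for all }r<P,\qquad H\in L^P(0,T)\ \text{ if }p\le m.
\end{equation}
For $p\le2$ this follows from \eqref{mom}. For $2<p\le m$ it follows from \eqref{mom2}, Jensen's inequality and \eqref{dev}. If $p>m$, then $\bD$ is isotropic and $P=p$. Lemma \ref{fibre} gives $H_0\in L^p(0,T)$, and then \eqref{mom} and \eqref{dev} give $H^p/(1+\theta)\in L^1(0,T)$. Since $\theta(x,\cdot)$ is integrable with every finite power, H\"older's inequality proves \eqref{H}.

Put $\bGam=\widehat\bG-\bG(\theta,\bT^d)$ and $d(t)=\E\,\btau(t):\bGam(t)$. By Assumption \ref{assG}a),b),
\begin{equation}\label{Gam}
d\ge0,\qquad\|\bGam\|_{L^{P'}(\nu_x)}\le CH^{P-1}.
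\end{equation}
Assumption \ref{assG}b),c) and Young's inequality give $\btau:\bGam\ge c|\btau^d|^p-CH_0^p$. By \eqref{dev},
\begin{equation}\label{coer}
H^P\le C(d+H_0^P)\qquad\text{if }p>m.
\end{equation}

\emph{Step 3: orthogonality.} By \eqref{ode}, \eqref{H} and \eqref{Gam}, $\be\in W^{1,1}(0,T,L^{P'}(\nu_x))$ for a.a. $x$. Lemma \ref{A1}(i) applied to $\cR$ gives, for a.a. $x$ and all rational $t',t''$,
\[
\|\btau(t')-\btau(t'')\|_{L^{P'}(\nu_x)}\le C\|\be(t')-\be(t'')\|_{L^{P'}(\nu_x)} .
\]
The continuity of the paths and Fatou's lemma extend this to all $t',t''$. Thus $\btau\in C([0,T],L^{P'}(\nu_x))$.

For fixed $t,t'$, apply Lemma \ref{A1}(ii) to $\cR$ and the sequences $\bA\btau_n(t)$ and $\be_n(t')$. By \eqref{Rprop} their images are $\btau_n(t)$ and $-\btau_n(t')$. Hence
\begin{equation}\label{orth}
\E\,\bA\btau(t):\btau(t')=-\E\,\btau(t):\be(t')=-\E\,\btau(t):\int_0^{t'}\bGam
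\end{equation}
for a.a. $x$ such that $H(t)<\infty$. The second equality holds because $\E\btau(t)=0$ and, by \eqref{ode}, $\be(t')-\int_0^{t'}\bGam$ is $\nu_x$-almost surely constant. By Fubini's theorem, for a.a. $x$, identity \eqref{orth} holds for a.a. $t$ and all rational $t'$. By continuity it then holds for all $t'$.

\emph{Step 4: conclusion.} By \eqref{H}--\eqref{orth}, Lemma \ref{B1} applies at a.a. $x$. It shows that $\btau=0$ holds $\nu_x$-almost surely. Therefore $\btau_n\to0$ in measure on $Q$. The lemma now follows from \eqref{osc}, \eqref{meas} and \eqref{b1}.
\end{proof}

\subsection{Limit passage in the entropy and energy balances}
Condition i) of Definition \ref{def} follows from \eqref{rep} and Lemma \ref{flow}. We may assume that $\bT_n$, $\bT_n^-$ and $\bG_n$ converge a.e., and that $\ell_n(t)$, $\theta_n(t)$ and $\bT_n(t)$ converge in $L^q(\Omega)$ for a.a. $t$. Fix such a $t$ and let $t\in(t_{j-1},t_j]$.

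Sum \eqref{den} over $k\le j$. The accumulated error is $O(h^{1/2})$, and $\mathcal{E}(t)\le\liminf_n\mathcal{E}^j$. The right-hand side converges, because $\bsig_n$ and $\bT_n^-$ converge weakly-$*$ in $L^\infty(0,T,L^2)$ and $\bF_n\to\bF$ in $L^{q'}(Q)$. This proves \eqref{energy}.

Let $0\le\phi\in C^1(\overline{Q})$. Testing \eqref{dent} with $\phi^k=\phi(t_k)$ and summing over $k\le j$, we get
\[
\begin{split}
\int_\Omega s^j\phi^j-\int_\Omega s^0\phi^0={}&\int_0^{t_j}\!\!\int_\Omega\big(s_n^-\phi_t-\bs{J}_n\cdot\nabla\phi_n\big)\\
&+\int_0^{t_j}\!\!\int_\Omega\Big(\kappa(\theta_n)|\nabla\ell_n|^2+\frac{\Pi_n}{\theta_n}\Big)\phi_n+\int_0^{t_j}\!\!\int_{\partial\Omega}g_{\theta,n}e^{-\ell_n}\phi_n .
\end{split}
\]
By \eqref{srep}, $s_n^-\to s$ in $L^1(Q)$, while $s^j\to s(t)$ and $s^0\to s_0$ in $L^1(\Omega)$. Since $\gamma<m$, we have $\kappa(\theta_n)^{1/2}\to\kappa(\theta)^{1/2}$ in $L^2(Q)$. Hence $\kappa(\theta_n)^{1/2}\nabla\ell_n\rightharpoonup\kappa(\theta)^{1/2}\nabla\ell$ in $L^2(Q)$ and $\bs{J}_n\rightharpoonup\kappa(\theta)\nabla\ell$ in $L^1(Q)$. The inequality $\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|_2\|v\|_{W^{1,2}}$ shows that the traces of $\ell_n$ converge in $L^2(\partial\Omega\times(0,T))$. Weak lower semicontinuity and Fatou's lemma, applied to the nonnegative terms, now give \eqref{entropy}. Theorem \ref{main} is proved.

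\section{Proof of Theorem \ref{wsu}}\label{sec4}

We use the relative energy method, cf.\ \cite{FN2,CMT}. Tildes refer to the regular solution.

\subsection{The relative energy inequality}
We first show that \eqref{energy} remains true with $(\tilde\bsig,\tilde\bu)$ in place of $(\bF,\bg)$. The field $\bS=\tilde\bsig-\bF$ is bounded and divergence-free, and it belongs to $W^{1,1}(0,T,L^2)$. The function
\[
\Lambda(t,t')=\int_\Omega\bS(t):\big(\eps(\bg)-\ep\big)(t')
\]
equals $\int_\Omega\bA\bS(t):\bT(t')$ for a.a. $t'$, and also for $t'=0$ with $\bT(0)=\bT_0$. The first expression controls the increments of $\Lambda$ in $t'$, and the second controls those in $t$. So $\Lambda(t,t)$ is absolutely continuous, and
\[
\frac{d}{dt}\Lambda(t,t)=\int_\Omega\big(\bA\bS_t:\bT+\bS:(\eps(\bg_t)-\bG)\big).
\]
Subtracting the integral of this identity from \eqref{energy} replaces $\bF$ by $\tilde\bsig$. We may then replace $\bg_t$ by $\tilde\bu_t$, since $\Div(\bsig-\tilde\bsig)=0$.

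Let $y=\ln(\theta/\tilde\theta)$ and
\[
\mathcal{H}=\int_\Omega\Big(\tfrac12\bA(\bT-\tilde\bT):(\bT-\tilde\bT)+\tilde\theta(e^y-1-y)\Big).
\]
By \eqref{srep}, the integrand equals
\[
\big(\theta+\tfrac12\bA\bT:\bT-\bA\tilde\bsig:\bT\big)-\tilde\theta s+\big(\tfrac12\bA\tilde\bT:\tilde\bT+\tilde\theta\ln\tilde\theta-\tilde\theta\big).
\]
We use the modified energy inequality for the first term and \eqref{entropy} with $\phi=\tilde\theta$ for the second, and we differentiate the third. Since $\eps(\tilde\bu_t)=\bA\tilde\bT_t+\tilde\bG$, we obtain
\[
\begin{split}
\mathcal{H}(t)\le{}&\int_0^t\!\!\int_\Omega\Big(\tilde\bT:\bG+(\bT-\tilde\bT):\tilde\bG-e^{-y}\bT:\bG-\alpha\tilde\theta(e^y-1)\Div\tilde\bu_t\Big)\\
&-\int_0^t\!\!\int_\Omega\big(\tilde\theta_ty+\nabla\tilde\theta\cdot\nabla y+\tilde\theta|\nabla y|^2\big)+\int_0^t\!\!\int_{\partial\Omega}g_\theta(1-e^{-y}).
\end{split}
\]
Insert the heat equation for $\tilde\theta$ tested with $y$. The boundary integrand becomes $g_\theta(1-e^{-y}-y)\le0$, and therefore
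\begin{equation}\label{rel}
\mathcal{H}(t)\le\int_0^t\!\!\int_\Omega\big(Z-\alpha\tilde\theta(e^y-1-y)\Div\tilde\bu_t\big),
\end{equation}
where
\[
\begin{split}
Z&=\tilde\bT:\bG+(\bT-\tilde\bT):\tilde\bG-e^{-y}\bT:\bG-y\,\tilde\bT:\tilde\bG\\
&=-(\bT-\tilde\bT):(\bG-\tilde\bG)+(1-e^{-y})(\bT:\bG-\tilde\bT:\tilde\bG)+(1-e^{-y}-y)\tilde\bT:\tilde\bG .
\end{split}
\]

\subsection{Estimate of the remainder}
Where $|y|+|\bT-\tilde\bT|\le1$, the second expression and the Lipschitz condition give $Z\le C(y^2+|\bT-\tilde\bT|^2)$. Elsewhere we use the first expression. By Assumption \ref{assG}, Young's inequality and $p\le3$,
\[
\tilde\bT:\bG-e^{-y}\bT:\bG\le C+C|\bG|-c\frac{|\bG|^{p'}}{1+\theta}\le C(1+\theta)^{p-1}\le C(1+\theta)^2 .
\]
In both regions we conclude that
\[
Z\le C\big(|\bT-\tilde\bT|^2+|\theta-\tilde\theta|^2+e^y-1-y\big).
\]
Since $\alpha\nabla(\theta-\tilde\theta)=\Div(\bT-\tilde\bT)$, inequality \eqref{necas} gives $\|\theta-\tilde\theta\|_2\le C(\|\bT-\tilde\bT\|_2+\|\theta-\tilde\theta\|_1)$. Moreover, $(e^{y/2}-1)^2\le e^y-1-y$, so
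\[
\|\theta-\tilde\theta\|_1^2\le C\|\theta^{1/2}-\tilde\theta^{1/2}\|_2^2\le C\mathcal{H}.
\]
Thus \eqref{rel} implies $\mathcal{H}(t)\le C\int_0^t\mathcal{H}$ for a.a. $t$, and $\mathcal{H}=0$ by Gronwall's lemma. Hence $\bT=\tilde\bT$ and $\theta=\tilde\theta$. The flow rule and \eqref{rep} show that the strains and the displacements coincide as well. Theorem \ref{wsu} is proved.

\appendix

\section{}

We prove a pointwise div-curl lemma for sequences which need not be bounded in dual spaces. It is related to the weighted biting div-curl lemma of Bul\'i\v{c}ek, Diening and Schwarzacher \cite{BDS}.

We call a linear operator $\cB$, acting on functions with values in finite-dimensional spaces, \emph{pseudolocal} if it is bounded on $L^r(\Omega)$ for all $1<r<\infty$ and the commutator $a\mapsto\cB(\phi a)-\phi\cB a$ is compact on $L^2(\Omega)$ for every $\phi\in C_c^\infty(\Omega)$.

\begin{lemma}\label{A1}
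Let $\cB$ be pseudolocal, let $1<q,r<\infty$, and let $a_n,b_n\rightharpoonup0$ in $L^q(\Omega)$. Suppose that $(a_n,\cB a_n,b_n,\cB b_n)$ generates a Young measure $(\nu_x)$, whose variables we denote by $(a,\hat a,b,\hat b)$. Then for a.a. $x$:
\begin{itemize}
\item[(i)] $\E|\hat a|^r\le C\,\E|a|^r$, where $C$ depends only on $\cB$ and $r$;
\item[(ii)] if $\cB$ is symmetric and $\E|a|^r+\E|b|^{r'}<\infty$ at $x$, then $\E\,\hat a\cdot b=\E\,a\cdot\hat b$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $a_n$ and $b_n$ are bounded in $L^\infty(\Omega)$. Then all four sequences are bounded in every $L^\rho$, $\rho<\infty$. By interpolation, $\cB(\phi a_n)-\phi\cB a_n\to0$ in each of these spaces. Hence
\[
\int_\Omega|\phi|^r\,\E|\hat a|^r\le C\int_\Omega|\phi|^r\,\E|a|^r\qquad\text{and, for symmetric }\cB,\qquad\int_\Omega\phi\,\E\,\hat a\cdot b=\int_\Omega\phi\,\E\,a\cdot\hat b .
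\]
Since $\phi\in C_c^\infty(\Omega)$ is arbitrary, (i) and (ii) follow.

In general, let $\mathcal{T}_K$ be the projection onto the ball of radius $K\in\mathbb{N}$. Put $a_n^K=\mathcal{T}_Ka_n-\E\mathcal{T}_Ka$, and define $b_n^K$ in the same way. These sequences are bounded and tend weakly to zero. The function $\E\mathcal{T}_Ka$ is the weak limit of $\mathcal{T}_Ka_n-a_n$, so for $1<\rho<q$
\begin{equation}\label{tail}
\sup_n\|\cB a_n-\cB a_n^K\|_\rho\le C\sup_n\|a_n-\mathcal{T}_Ka_n\|_\rho\to0\qquad\text{as }K\to\infty .
\end{equation}
After passing to a subsequence, all these countably many sequences and their images under $\cB$ generate a joint Young measure on a countable product of Euclidean spaces. We still call it $(\nu_x)$ and denote its additional variables by $a^K,\hat a^K,b^K,\hat b^K$. Note that $a^K=\mathcal{T}_Ka-\E\mathcal{T}_Ka$ almost surely.

By \eqref{tail}, $\int_\Omega\E|\hat a-\hat a^K|\to0$. So, along a sequence of $K$, we have $\hat a^K\to\hat a$ in $L^1(\nu_x)$ for a.a. $x$. If $\E|a|^r<\infty$ at $x$, then $a^K\to a$ in $L^r(\nu_x)$, because $\E a=0$. The bounded case, applied to $a_n^K-a_n^{K'}$, shows that $\hat a^K$ is a Cauchy sequence in $L^r(\nu_x)$. Thus $\hat a^K\to\hat a$ in $L^r(\nu_x)$. The same argument applies to $b$ with the exponent $r'$. Letting $K\to\infty$ in the bounded case gives (i) and (ii).
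\end{proof}

\begin{lemma}\label{A2}
The operator $\cR$ is pseudolocal. So is $\mathcal{N}\bs{a}=-\sum_{i,j}\partial_i\partial_j\Delta^{-1}a_{ij}\big|_\Omega$, where $\bs{a}$ is extended by zero to $\mathbb{R}^3$.
\end{lemma}

\begin{proof}
The operator $\mathcal{N}$ is a sum of second-order Riesz transforms. Its commutator with $\phi$ has a kernel bounded by $C|x-x'|^{-2}$, and is therefore compact.

Let $\be_n\rightharpoonup0$ in $L^2(\Omega)$ and $\bv_n=\cW\be_n$. Then $\bv_n\to0$ in $L^2(\Omega)$, and
\[
\Div\bD\big(\eps(\phi\bv_n)-\phi\be_n\big)=\Div\bD\,\mathrm{sym}(\bv_n\otimes\nabla\phi)-(\cR\be_n)\nabla\phi\to0\quad\text{in }W^{-1,2}(\Omega).
\]
Hence $\phi\bv_n-\cW(\phi\be_n)\to0$ in $W^{1,2}_0(\Omega)$, which gives $\cR(\phi\be_n)-\phi\cR\be_n\to0$ in $L^2(\Omega)$.
\end{proof}

\section{}

The following lemma is an energy argument slightly below the natural integrability in time. The method, a Lipschitz truncation followed by integration over its level, is due to Lewis \cite{Le}. See also Kinnunen and Lewis \cite{KL} for parabolic systems.

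\begin{lemma}\label{B1}
Let $\nu$ be a probability measure with expectation $\E$, and let $P\ge2$. Let $\btau\in C([0,T],L^{P'}(\nu,\cS^3))$ with $\btau(0)=0$, let $\bGam\in L^1(0,T,L^{P'}(\nu,\cS^3))$, and let $1\le H_0\in L^P(0,T)$. Put $H=H_0+\|\btau\|_{L^P(\nu)}$ and $d=\E\,\btau:\bGam$. Assume that
\begin{itemize}
\item[a)] $H\in L^r(0,T)$ for all $r<P$, $\|\bGam\|_{L^{P'}(\nu)}\le CH^{P-1}$, and $d\ge0$;
\item[b)] $\E\,\bA\btau(t):\btau(t')=-\E\,\btau(t):\int_0^{t'}\bGam$ for a.a. $t$ and all $t'$;
\item[c)] either $H\in L^P(0,T)$, or $H^P\le C(d+H_0^P)$.
\end{itemize}
Then $\btau=0$.
\end{lemma}

\begin{proof}
On $(0,T)$ let $\Phi=(\mathcal{M}H^{P-1})^{1/(P-1)}$, where $\mathcal{M}$ is the uncentred maximal operator and $H$ is extended by zero. Let $I$ be the set of Lebesgue points $t$ of $\bGam$ at which b) holds and $H(t)\le\Phi(t)<\infty$. It has full measure. Put
\[
E_L=\{t\in I:\Phi(t)\le L\},\qquad y(t)=\tfrac12\E\,\bA\btau(t):\btau(t).
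\]
For $t,t'\in E_L\cup\{0\}$, assumption b) gives
\begin{equation}\label{incr}
y(t')-y(t)=-\tfrac12\E\,\big(\btau(t)+\btau(t')\big):\int_t^{t'}\bGam .
\end{equation}
By a), $|y(t')-y(t)|\le CL^P|t'-t|$. Let $y_L\ge0$ be an extension of $y|_{E_L\cup\{0\}}$ to $[0,T]$ with the same Lipschitz constant.

If $t'\to t$ within $E_L$, then $\btau(t')\rightharpoonup\btau(t)$ in $L^P(\nu)$, while the mean of $\bGam$ between $t$ and $t'$ tends to $\bGam(t)$ strongly in $L^{P'}(\nu)$. So \eqref{incr} shows that $y_L'=-d$ a.e. on $E_L$. Therefore, for all $t$,
\begin{equation}\label{lip}
y_L(t)+\int_{E_L\cap(0,t)}d\le CL^P|\{\Phi>L\}| .
\end{equation}
If $H\in L^P(0,T)$, then $\Phi\in L^P(0,T)$ and the right-hand side tends to zero as $L\to\infty$. Hence $y=0$ on $I$, and $\btau=0$ by continuity.

It remains to show that the second alternative in c) implies the first. Under that alternative, \eqref{lip} gives
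\[
\int_{\{\Phi\le L\}}H^P\le C\int_0^TH_0^P+CL^P|\{\Phi>L\}| .
\]
Let $0<\epsilon\le\frac12$. Multiply by $\epsilon L^{-1-\epsilon}$ and integrate over $L>1$. Since $\Phi\ge1$, we obtain
\[
\int_0^TH^P\Phi^{-\epsilon}\le C\int_0^TH_0^P+C\epsilon\int_0^T\Phi^{P-\epsilon}.
\]
The maximal theorem gives $\int_0^T\Phi^{P-\epsilon}\le C\int_0^TH^{P-\epsilon}<\infty$, with $C$ independent of $\epsilon$. By H\"older's inequality,
\[
\int_0^TH^{P-\epsilon}\le\Big(\int_0^TH^P\Phi^{-\epsilon}\Big)^{1-\epsilon/P}\Big(\int_0^T\Phi^{P-\epsilon}\Big)^{\epsilon/P}.
\]
Combining these three estimates, we find
\[
\int_0^TH^{P-\epsilon}\le C\int_0^TH^P\Phi^{-\epsilon}\le C\int_0^TH_0^P+C\epsilon\int_0^TH^{P-\epsilon}.
\]
For small $\epsilon$ the last term can be absorbed. Letting $\epsilon\to0$ gives $H\in L^P(0,T)$.
\end{proof}

\end{document}
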